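\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\calN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\rmU}{\mathrm U}
\newcommand{\rmO}{\mathrm O}

\title[Twisted framings]{Bordism classes of twisted framings of the classical groups}
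\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real representation $\xi$ of a compact Lie group $G$ twists the left invariant framing, and so determines an element $[G,\xi]$ of the stable homotopy groups of spheres. For $G=\rmO(n)$, $\rmU(n)$ or $\Sp(n)$, of rank $r$ and with defining complex representation $V$, we prove that $[G,kV]=\binom{r-k}{r}[G,0]$ for all $n$ and all integers $k$. We then show that every framing twisted by a representation bounds on $\rmU(n)$ for $n\ge 24$, on $\SU(n)$ for odd $n\ge 25$, and on $\Sp(n)$ for $n\ge 8$ and $\Spin(n)$ for $n\ge 45$ when the dual Coxeter number is prime to $6$. The proofs rest on a construction of framed null-bordisms from the stable splittings of classifying spaces, together with two-sided free actions and the Adams conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Compact Lie groups are basic examples of framed manifolds. Left translation trivializes the tangent bundle of such a group $G$, and the Pontryagin--Thom construction produces an element $[G]$ of the stable stem $\pi^s_{\dim G}$. A real representation $\xi$ is a map from $G$ to an orthogonal group, so it can be used to alter this framing. We write $[G,\xi]$ for the resulting element.

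The problem of identifying the elements that come from Lie groups and their representations was raised by Gershenson \cite{G74}. Atiyah and Smith \cite{AS74} studied their $e$-invariants, and Knapp \cite{K78} their Adams filtration. Steer \cite{St76} and Wood \cite{W76} made computations in low rank, where the answer depends on the framing. For instance, every element of $\pi^s_3$ is of the form $[\Sp(1),\xi]$.

In high rank, attention has centered on the left invariant framing. Becker and Schultz \cite{BS78} conjectured that $[G]=0$ once the rank is large. Ossa \cite{O82} proved that $72[G]=0$ for connected $G$ of positive dimension, by combining circle subgroups with the Adams conjecture. Disc bundles over quotients by $S^1$ and $S^3$ were examined as possible null-bordisms by Astey, Guest and Pastor \cite{AGP88}. Minami proved vanishing in some congruence classes of ranks in \cite{M07}, and the main theorem of \cite{M16} states that $[G]=0$ for $\SU(n)$, $\SO(n)$, $\Spin(n)$ with $n\ge 8$ and for $\Sp(n)$ with $n\ge4$. These statements about $[G]$ do not determine the classes $[G,\xi]$, and we do not use them.

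We are interested in the dependence of $[G,\xi]$ on $\xi$. Our first main result, Theorem \ref{thm:binomial}, determines it for the multiples of the defining complex representation $V$ of $G=\rmO(n)$, $\rmU(n)$ or $\Sp(n)$. If $r$ is the rank of $G$, then
\[
[G,kV]=\binom{r-k}{r}[G]\qquad\text{for all }k\in\bbZ .
\]
This identity holds in the stable stem itself, in every rank and without localization. The left side is a polynomial in $k$ of degree at most $r$, as one sees from the open cover that Singhof \cite{Si75} used to compute the Lusternik--Schnirelmann category of the unitary groups. The main point is to locate $r$ zeros of this polynomial. For $\rmU(n)$ and $\Sp(n)$ the classical disc bundle supplies the zero $k=r$. We obtain all of them from the stable splittings of classifying spaces due to Snaith \cite{Sn79} and Mitchell--Priddy \cite{MP89}.

Our other main results, Theorems \ref{thm:SpSpin} and \ref{thm:SU}, allow $\xi$ to be arbitrary. Together with Corollary \ref{cor:U}, they show that $[G,\xi]=0$ for \emph{every} $\xi\in RO(G)$ when $G$ is one of the groups
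\begin{align*}
&\rmU(n),\ n\ge 24; && \Sp(n),\ n\ge 8,\ \gcd(n+1,6)=1;\\
&\SU(n),\ n\ge 25\text{ odd}; && \Spin(n),\ n\ge 45,\ \gcd(n-2,6)=1.
\end{align*}
This solves the identification problem for these groups, with bounds on the rank that are independent of $\xi$. For the simple groups in the list, the case $\xi=0$ is part of the statement in \cite{M16}. The use of the Adams conjecture follows Ossa. The additional ingredient is to let a subgroup act on both sides of $G$, as in the biquotient of Gromoll and Meyer \cite{GM74}. This makes it possible to vary the contribution of the adjoint representation while that of $\xi$ stays fixed.

We do not settle the problem for all classical groups. Our methods leave open the classes $[\SU(2m),\xi]$, and the $p$-components of $[\Sp(n),\xi]$ and $[\Spin(n),\xi]$ when $p\in\{2,3\}$ divides the dual Coxeter number. In particular, we do not prove the Becker--Schultz conjecture in general.

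Here is the plan. In \S\ref{sec:prelim} we fix conventions and state the two theorems that we quote. In \S\ref{sec:filling} we construct the null-bordisms, which lead to the binomial formula in \S\ref{sec:binomial}. In \S\ref{sec:local} we make the construction more flexible by working at one prime. We apply this to the symplectic and spin groups in \S\ref{sec:SpSpin}, and to the unitary groups in \S\ref{sec:SU}.

\section{Preliminary}\label{sec:prelim}

Manifolds are smooth and compact, and framings are stable. We denote the Lie algebras of $G,H,K$ by $\fg,\fh,\fk$, and regard them as adjoint representations. The real and complex representation rings are $RO(G)\subset R(G)$. A complex or quaternionic representation used as a twist stands for its underlying real representation.

\subsection{Twisted framings}
Fix an orientation of $\fg$, and write tangent vectors at $g\in G$ as $gA$ with $A\in\fg$. For a virtual real representation $\xi=\xi'-\xi''$, define
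\begin{equation}\label{eq:framing}
\begin{aligned}
\Phi_\xi: TG\oplus\xi'\oplus\xi''&\longrightarrow G\times(\fg\oplus\xi'\oplus\xi''),\\
(gA,y',y'')&\longmapsto \bigl(g;\,A,\ \xi'(g)y',\ \xi''(g)^{-1}y''\bigr).
\end{aligned}
\end{equation}
This is a framing of $G$. Its bordism class $[G,\xi]\in\pi^s_{\dim G}$ depends only on $\xi\in RO(G)$, and does not change if a trivial representation is added to $\xi$. We put $[G]=[G,0]$.

The left invariant framing defines a fundamental class in $\pi^s_{\dim G}(G_+)$. For $y$ in the stable cohomotopy ring $\pi^0(G_+)$, let $\int_Gy\in\pi^s_{\dim G}$ be the value of $y$ on this class. Changing a framing by a map to the stable orthogonal group multiplies the fundamental class by a unit, given by the $J$-homomorphism. Hence
\begin{equation}\label{eq:J}
[G,\xi]=\int_GJ_\xi,\qquad J_{\xi_1+\xi_2}=J_{\xi_1}J_{\xi_2},
\end{equation}
where $J_\xi\in\pi^0(G_+)$ is the pullback of a universal unit along $\xi:G\to\rmO$.

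\subsection{Equivariant framings}
\begin{defn}
Let a compact Lie group $H$ act freely on a closed manifold $X$, and let $\theta\in RO(H)$. A framing of $X$ is {\bf equivariant with twist $\theta$} if it is obtained, by choosing bases, from an isomorphism of $H$-vector bundles
\[
TX\oplus(X\times\theta'')\cong X\times\theta',
\]
where $\theta',\theta''$ are representations with $\theta'-\theta''=\theta$.
\end{defn}

Since $\dim\theta=\dim X$, it is enough to specify $\theta$ up to trivial representations. We often normalize it to have dimension $0$.

\begin{lem}\label{lem:twosided}
Let $\rho_1,\rho_2:H\to G$ be homomorphisms such that the action $t\cdot g=\rho_1(t)g\rho_2(t)^{-1}$ is free. Then:
\begin{enumerate}
\item The framing $\Phi_\xi$ is equivariant with twist $\rho_2^*\fg+\rho_1^*\xi-\rho_2^*\xi$.
\item For every real, complex or quaternionic representation $\zeta$ of $G$, the vector bundles on the orbit space associated to $\rho_1^*\zeta$ and $\rho_2^*\zeta$ are isomorphic.
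\end{enumerate}
\end{lem}
\begin{proof}
The element $t\in H$ sends $gA$ to $(t\cdot g)\,\mathrm{Ad}_{\rho_2(t)}A$, so that $TG\cong G\times\rho_2^*\fg$ equivariantly. The map $(g,y)\mapsto(g,\zeta(g)y)$ is an equivariant isomorphism $G\times\rho_2^*\zeta\to G\times\rho_1^*\zeta$. Both statements follow, the first by \eqref{eq:framing}.
\end{proof}

The same proof applies to $G=\SU(n)$ when $\rho_1,\rho_2$ take values in $\rmU(n)$ and have the same determinant, provided that $\xi$ and $\zeta$ are restricted from $\rmU(n)$.

\subsection{Two quoted results}
For $\bbK=\bbR,\bbC$ or $\bbH$, let $G_n$ denote $\rmO(n)$, $\rmU(n)$ or $\Sp(n)$ respectively, acting on $\bbK^n$. The group $G_0$ is trivial.

\begin{thm}[{\cite[Theorem 4.2]{Sn79}, \cite[Theorem 4.1]{MP89}; see also \cite[\S2]{Sch20}}]\label{thm:split}
For $a\ge1$, the map $\Sigma^\infty_+BG_{a-1}\to\Sigma^\infty_+BG_a$ has a retraction. In particular, the map of framed bordism groups $\Omega^{\mathrm{fr}}_*(BG_{a-1})\to\Omega^{\mathrm{fr}}_*(BG_a)$ is injective.
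\end{thm}

\begin{thm}[The Adams conjecture, \cite{Q71}]\label{thm:Adams}
Let $Y$ be a finite complex, let $\mu\in KO(Y)$, and let $q\ge1$. Then the stable spherical fibration of $q^e(\psi^q\mu-\mu)$ is trivial for some $e\ge0$.
\end{thm}

\section{Null-bordisms from the splitting of classifying spaces}\label{sec:filling}

In this section we prove the main technical result. For $a=1$ it is the classical fact that a suitably framed sphere bundle bounds its disc bundle (compare \cite{AS74,AGP88,M07}). For $a>1$ the group is no longer a sphere, and the disc bundle only fills a quotient of $X$.

\begin{thm}[Filling Lemma]\label{thm:filling}
Let $H=G_a$ with $a\ge1$ act freely on a closed manifold $X$. Every equivariant framing of $X$ with twist $\fh-\bbK^a$ is null-bordant.
\end{thm}

\begin{proof}
Let $\pi:X\to B=X/H$ be the quotient map, and let $E$ and $\fh_B$ be the vector bundles on $B$ associated to $\bbK^a$ and $\fh$. A connection gives an equivariant isomorphism $TX\cong\pi^*TB\oplus(X\times\fh)$. Since the action is free, the equivariant framing descends to a stable isomorphism $TB\oplus\fh_B\oplus E\cong\fh_B$. Cancelling $\fh_B$, we obtain a stable trivialization $\varphi$ of $TB\oplus E$. Up to a constant linear map, the given framing of $X$ is the one determined by $\pi^*\varphi$ and the canonical trivializations $\pi^*E=X\times\bbK^a$ and $\pi^*\fh_B=X\times\fh$.

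Put $K=G_{a-1}$. Since $H/K$ is the unit sphere of $\bbK^a$, the manifold $Y=X/K$ is the boundary of the disc bundle $D(E)$. The tangent bundle of $D(E)$ is pulled back from $TB\oplus E$, so $\varphi$ frames $D(E)$, and hence $Y$. Let $f:Y\to BK$ classify the principal bundle $X\to Y$. The composite of $f$ with $BK\to BH$ classifies the pullback of $\pi$ to $Y$, so it extends over $D(E)$. Thus $[Y,f]$ maps to zero in $\Omega^{\mathrm{fr}}_*(BH)$.

By Theorem \ref{thm:split}, we have $[Y,f]=0$ in $\Omega^{\mathrm{fr}}_*(BK)$. In other words, there are a framed manifold $Z$ with framed boundary $Y$ and a principal $K$-bundle $P\to Z$ which restricts to $X\to Y$. The vertical tangent bundle of $P$ is canonically $P\times\fk$. Therefore $P$ is a framed manifold with boundary $X$.

It remains to compare the two framings of $X$. The one induced from $P$ comes from $\pi^*\varphi$ and the isomorphisms
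\[
TX\oplus\bbR\ \cong\ \pi^*TB\oplus\bigl(X\times(\fh\oplus\bbR)\bigr)\ \cong\ \pi^*TB\oplus\bigl(X\times(\bbK^a\oplus\fk)\bigr).
\]
The second of these is given by a constant linear isomorphism $\fh\oplus\bbR\cong\bbK^a\oplus\fk$, which identifies $\fh/\fk$ with the tangent space of the sphere at its base point and $\bbR$ with the normal line. So the two framings differ by a constant linear map, and their bordism classes agree up to sign.
\end{proof}

\begin{cor}\label{cor:zeros}
For $1\le k\le n$ we have $[G_n,k\,\bbK^n]=0$.
\end{cor}
\begin{proof}
Let $a=n-k+1$ and $H=G_a$. Apply Lemma \ref{lem:twosided} with $\rho_1$ trivial and $\rho_2$ the standard inclusion. Up to trivial summands, $\fg$ restricts to $\fh+(n-a)\bbK^a$ and $\bbK^n$ restricts to $\bbK^a$. The twist is therefore $\fh+(n-a-k)\bbK^a=\fh-\bbK^a$.
\end{proof}

\section{Framings twisted by the defining representation}\label{sec:binomial}

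Let $G=G_n$. Denote by $V$ the defining complex representation of $G$, which is $\bbC^n$ for $\rmO(n)$ and $\rmU(n)$, and $\bbC^{2n}$ for $\Sp(n)$. The rank $r$ of $G$ is $\lfloor n/2\rfloor$ for $\rmO(n)$, and $n$ in the other two cases. For any integer $m$ we set $\binom mr=m(m-1)\cdots(m-r+1)/r!$.

\begin{thm}\label{thm:binomial}
For $G=\rmO(n)$, $\rmU(n)$ or $\Sp(n)$, and for every $k\in\bbZ$,
\[
[G,kV]=\binom{r-k}{r}[G].
\]
\end{thm}

\begin{ex}
It is known that $[\Sp(1)]=\nu$, that $[\Sp(2)]=\beta_1$ has order $3$, and that $[\Sp(3)]=\sigma^3+\eta\bar\kappa$ has order $2$ (see \cite{M18}). Therefore $[\Sp(1),kV]=(1-k)\nu$, and
\[
[\Sp(2),kV]=\begin{cases}\beta_1,&\text{if }3\mid k,\\0,&\text{otherwise,}\end{cases}
\qquad
[\Sp(3),kV]=\begin{cases}\sigma^3+\eta\bar\kappa,&\text{if }4\mid k,\\0,&\text{otherwise.}\end{cases}
\]
\end{ex}

The cover in the next proof is adapted from \cite{Si75}. Its members only need to be contractible in the ambient unitary group.

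\begin{lem}\label{lem:nilpotent}
In $\pi^0(G_+)$ we have $(1-J_V)^{r+1}=0$.
\end{lem}
\begin{proof}
Choose distinct points $z_0,\dots,z_r$ on the open upper half of the unit circle. An element of $G$ has at most $r$ eigenvalues on $V$ in this half circle, because for $\rmO(n)$ and $\Sp(n)$ the non-real eigenvalues come in conjugate pairs. Hence the open sets
\[
U_i=\{g\in G:\ z_i\text{ is not an eigenvalue of }g\},\qquad 0\le i\le r,
\]
cover $G$. A branch of the logarithm identifies the set of unitary operators on $V$ without eigenvalue $z_i$ with a convex set. So $U_i\to\rmU(V)$ is homotopic to the constant map at the identity, and $1-J_V$ lifts to $\pi^0(G,U_i)$. The product of these $r+1$ lifts lies in $\pi^0(G,\bigcup U_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
Put $f(k)=[G,kV]=\int_GJ_V^k$. By Lemma \ref{lem:nilpotent},
\[
\sum_{i=0}^{r+1}(-1)^i\binom{r+1}{i}f(k+i)=\int_GJ_V^k(1-J_V)^{r+1}=0\qquad\text{for all }k\in\bbZ .
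\]
The first and last coefficients of this recurrence are $\pm1$, so a solution is determined by its values at $k=0,\dots,r$. The function $\binom{r-k}{r}[G]$ is also a solution, since $\binom{r-k}{r}$ is an integer valued polynomial of degree $r$. It equals $[G]$ at $k=0$ and vanishes at $k=1,\dots,r$.

The same is true of $f$, by Corollary \ref{cor:zeros}. Indeed, as a real representation $V$ is $\bbK^n$ for $\bbK=\bbC,\bbH$. For $\bbK=\bbR$ it is $2\bbR^n$, and $2r\le n$.
\end{proof}

\begin{cor}\label{cor:top}
We have $[G]=\int_G(1-J_V)^r$. Moreover, for $\bbK=\bbC$ or $\bbH$ and all $a,b\ge1$,
\[
\binom{a+b}{a}[G_a]\,[G_b]=0 .
\]
\end{cor}
\begin{proof}
The integral equals $\sum_{k=0}^r(-1)^k\binom rk[G,kV]=[G]$. For the second statement, let $n=\max(a,b)$ and consider the multiplication map $G_a\times G_b\to G_n$. Write $x$ and $y$ for the classes $1-J_V$ of the two factors. The class $1-J_V$ of $G_n$ pulls back to $x+y-xy$. Since $x^{a+1}=y^{b+1}=0$ and $a+b>n$, Lemma \ref{lem:nilpotent} gives
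\[
0=(x+y-xy)^{a+b}=\binom{a+b}{a}x^ay^b .
\]
Now integrate over $G_a\times G_b$.
\end{proof}

\begin{rem}
The argument does not apply to $\SU(n)$ or $\SO(n)$, because the analogue of Theorem \ref{thm:split} is not available for them (see \cite{Sch20}). Since $[\rmO(n),kV]=2[\SO(n),kV]$, the formula does hold for $\SO(n)$ after multiplication by $2$.
\end{rem}

\section{Changing the twist at a prime}\label{sec:local}

In this section $p$ is a fixed prime, $H$ is $\rmU(a)$ or $\Sp(a)$, and $\pi:X\to B$ is a principal $H$-bundle of closed manifolds. Let $I\subset RO(H)$ be the ideal of elements of dimension $0$.

Let $C$ be the mapping cone of $\pi$. Since $EH$ is contractible, a classifying map for $\pi$ induces a map $\kappa:C\to BH$. An element $\mu\in I$ defines a virtual bundle on $BH$, which is orientable because $H$ is connected. Let $BSG$ denote the classifying space for oriented stable spherical fibrations. Taking the spherical fibration of $\kappa^*\mu$ gives a homomorphism
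\[
I\longrightarrow[C,BSG]\otimes\bbZ_{(p)}.
\]
We denote its kernel by $\calN$, and write $\mu\equiv\mu'$ if $\mu-\mu'\in\calN$. We say that a virtual real, complex or quaternionic representation \emph{dies on $B$} if the associated class in $KO(B)$, $K(B)$ or $KSp(B)$ is zero. In $RO(H)$ and in $R(H)$, these elements form an ideal that is closed under the operations $\lambda^i$, $i\ge1$.

\begin{lem}\label{lem:N}
The subgroup $\calN$ has the following properties.
\begin{enumerate}
\item If $m\mu\in\calN$ with $m$ prime to $p$, then $\mu\in\calN$.
\item If $q$ is odd and prime to $p$, then $\psi^q\mu\equiv\mu$ for all $\mu\in I$.
\item Let $\alpha,\mu$ be virtual representations over the same one of $\bbR,\bbC,\bbH$. If $\alpha$ dies on $B$ and $\dim\mu=0$, then their tensor product over that division algebra, regarded as a real virtual representation, lies in $\calN$.
\end{enumerate}
\end{lem}
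\begin{proof}
Statement (1) is clear. Statement (2) follows from Theorem \ref{thm:Adams}, applied to $\kappa^*\mu$. For (3), identify the reduced $K$-groups of $C$ with the relative groups of the map $X\to B$. The class of $\alpha\otimes\mu$ in $KO(B,X)$ is obtained by multiplying the absolute class of $\alpha$ on $B$ by the relative class of $\mu$, so it is zero.
\end{proof}

\begin{prop}\label{prop:local}
Suppose that $X$ has an equivariant framing with twist $\theta$, and that $\theta\equiv\fh-\bbK^a$, both sides being normalized to have dimension $0$. Then the $p$-component of the bordism class of $X$ is zero.
\end{prop}
\begin{proof}
Let $d=\dim X$. The fibrewise Pontryagin--Thom construction for $\pi$ is a stable map over $B$ from the sphere bundle $S^{\fh_B}$ to the fibrewise suspension spectrum of $X$. Let $\omega$ be a $p$-local stable spherical fibration of dimension $d$ on $B$, with a trivialization over $X$. Smashing with $-\omega$ and passing to Thom spectra gives a homomorphism
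\[
T_\omega:\ \pi_0\bigl(B^{\fh_B-\omega}\bigr)\longrightarrow\pi_0\bigl(X^{-\omega}\bigr)=\pi^s_d(X_+)_{(p)}\longrightarrow(\pi^s_d)_{(p)} .
\]
This construction is natural for equivalences of $\omega$ that respect the trivialization. So the image of $T_\omega$ depends only on the $p$-local spherical fibration that $\omega$ defines on $C$.

Suppose that $\omega$ comes from a virtual representation of dimension $d$. Then the source of $T_\omega$ is the localized bordism group of maps $B'\to B$ with a stable isomorphism $TB'\oplus\fh_{B'}\cong\omega$. The pullback $X'\to B'$ of $\pi$ inherits an equivariant framing with twist $\omega$, and $T_\omega[B']=[X']$.

Taking $B'=B$, we see that $[X]$ lies in the image of $T_\theta$. By hypothesis this is also the image of $T_\omega$ for $\omega=\fh-\bbK^a$, adjusted to have dimension $d$. The latter image is zero by Theorem \ref{thm:filling}.
\end{proof}

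\begin{ex}\label{ex:Sp1}
Let $H=\Sp(1)$, let $S=\bbC^2$ be its defining representation, and put $h=S-2$. Then $R(H)=\bbZ[h]$, the element $h$ is quaternionic, and
\[
RO(H)=2\bbZ[h]+\bbZ[h^2],\qquad \psi^2h=4h+h^2,\qquad\psi^3h=9h+6h^2+h^3 .
\]
Realification is multiplication by $2$. The ideal $I$ is generated by $2h$ and $h^2$. Since $\fh=3+4h+h^2$ and $\bbH=4+2h$ in $RO(H)$, the condition in Proposition \ref{prop:local} reads
\begin{equation}\label{eq:target}
\theta\equiv2h+h^2 .
\end{equation}
The linear term of $\psi^qh$ is $q^2h$. Using Lemma \ref{lem:N} with $q=3$, or with $q=5$ when $p=3$, we obtain the following implications.
\begin{enumerate}
\item[(a)] If $p=2$ and $4h^2\equiv2h^3\equiv0$, then $8\cdot2h\equiv0$.
\item[(b)] If $p$ is odd and $h$ or $2h$ dies on $B$ as a complex representation, then $I\cap h^2\bbZ[h]\subset\calN$. In this case $I/\calN$ is generated by $2h$. It has order dividing $3$ if $p=3$, and is zero if $p\ge5$.
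\end{enumerate}
\end{ex}

\section{Twisted framings of the symplectic and spin groups}\label{sec:SpSpin}

In this section and the next, $G$ is $\Sp(n)$, $\Spin(n)$ or $\SU(n)$, and $H=\Sp(1)$ unless we say otherwise. Let $\rho$ and $W$ be quaternionic, real or complex representations of $H$ respectively, with $W$ faithful and with $\dim\rho+\dim W\le n$ over the division algebra in question. Adding trivial summands, we get homomorphisms
\[
\rho_1=\rho\oplus W,\qquad\rho_2=\rho
\]
from $H$ to $G$. They lift to $\Spin(n)$ because $H$ is simply connected. For $t\ne1$ the eigenvalue $1$ has different multiplicities in $\rho_1(t)$ and $\rho_2(t)$, so these elements are not conjugate. Hence the two-sided action on $X=G$ is free. We write $x$ and $w$ for the classes of $\rho$ and $W$ in $\bbZ[h]$, normalized to have dimension $0$. By Lemma \ref{lem:twosided}, $w$ dies on $B$.

Let $\xi\in RO(G)$ have dimension $0$. For a representation $U$ of $H$, let $\xi(U)\in I$ be the pullback of $\xi$ along the homomorphism defined by $U$, and define $\fg(U)\in I$ in the same way from $\fg-\dim\fg$. The twist of $\Phi_\xi$ is
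\begin{equation}\label{eq:theta}
\theta=\fg(\rho)+\xi(W)+D,\qquad D=\xi(\rho\oplus W)-\xi(\rho)-\xi(W).
\end{equation}
The pair $(\rho,W)$ defines a homomorphism $H\times H\to G$, along which $\xi$ pulls back to a polynomial in $\bbZ[h_1,h_2]$. The element $D$ is the sum of its terms divisible by $h_1h_2$, evaluated at $h_1=h_2=h$. In particular $D\in h^2\bbZ[h]$.

The group $\calN$ depends on $\rho$ and $W$. In each case below, however, the relations that we use hold for all the choices of $\rho$ and $W$ under consideration.

Recall that the dual Coxeter number $h^\vee$ is $n+1$ for $\Sp(n)$ and $n-2$ for $\Spin(n)$.

\begin{thm}\label{thm:SpSpin}
Let $G=\Sp(n)$ with $n\ge8$, or $G=\Spin(n)$ with $n\ge45$. For every $\xi\in RO(G)$, the $p$-component of $[G,\xi]$ is zero unless $p$ divides $\gcd(h^\vee,6)$. In particular, $[G,\xi]=0$ for all $\xi$ when $h^\vee$ is prime to $6$.
\end{thm}

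\begin{proof}
Assume that $p$ does not divide $\gcd(h^\vee,6)$. In each case we fix $W$, show that $D\equiv0$, and show that $\fg(\rho)$ can be made congruent to any prescribed element of $I$. Then \eqref{eq:theta} shows that \eqref{eq:target} can be solved, and Proposition \ref{prop:local} applies.

\smallskip
\noindent\emph{The group $\Sp(n)$.} Take $W=\bbH$ and $\rho=c\,\bbH$ with $0\le c\le7$. The quaternionic class $w=h$ dies on $B$. Its tensor square over $\bbH$ is the real class $h^2$. This class lies in $\calN$ and dies on $B$, so
\[
I\cap h^2\bbZ[h]=\bbZ h^2+h^2I\subset\calN
\]
by Lemma \ref{lem:N}(3). Thus $D\equiv0$. By Example \ref{ex:Sp1}, $I/\calN$ is generated by $2h$, and its order divides $8$, $3$ or $1$ according as $p=2$, $p=3$ or $p\ge5$. The adjoint representation is the symmetric square of $\bbC^{2n}$. With $x=ch$ this gives
\[
\fg(\rho)=2nx+\tfrac12(x^2+\psi^2x)\equiv c\,(n+1)\cdot2h,
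\]
which takes every value as $c$ varies.

\smallskip
\noindent\emph{The group $\Spin(n)$.} Take $W=\bbH=\bbR^4$ and $\rho=c\,\bbH\oplus b\,\fh$, with $0\le c\le7$ and $0\le b\le3$. Then $\dim\rho+\dim W\le41\le n-4$. Let
\[
e_1=2h,\qquad e_2=4h+h^2
\]
be the normalized classes of $\bbH$ and $\fh$. They generate the ideal $I$, and
\[
\lambda^2e_1=e_2-4e_1,\qquad\lambda^2e_2=-2e_2 .
\]
Since $w=e_1$ dies on $B$, so does $e_2$. Hence $I^2\subset\calN$, and in particular $\calN$ contains $4h^2\bbZ[h]$ and $2h^3$. The adjoint representation is $\Lambda^2\bbR^n$, so
\begin{equation}\label{eq:spin}
\fg(\rho)=nx+\lambda^2x\equiv c\,(n-4)\,e_1+\bigl(c+b(n-2)\bigr)e_2 .
\end{equation}

If $p$ is odd, then Example \ref{ex:Sp1}(b) gives $D\equiv0$ and $e_2\equiv2e_1$. For $b=0$ we get $\fg(\rho)\equiv c\,(n-2)e_1$, which takes every value.

Now let $p=2$, so that $n$ is odd. Write $\xi=\xi_0+\Delta\xi_1$ in $R(G)$, where $\Delta$ is the spin representation and $\xi_0,\xi_1$ are polynomials in the exterior powers of $\bbR^n$. The contribution of $\xi_0$ to $D$ lies in the ideal of $RO(H)$ generated by the products $\lambda^ix\cdot\lambda^jw$ with $i,j\ge1$, and so in $I^2$. The homomorphism $H\times H\to G$ factors through $\Spin(n-4)$, where $\Delta$ becomes divisible by $4$. So the contribution of $\Delta\xi_1$ lies in $4h^2\bbZ[h]$. Thus $D\equiv0$. By Example \ref{ex:Sp1}(a) we have $8e_1\equiv0$, and therefore $4e_2=8e_1+4h^2\equiv0$. Since $n-4$ and $n-2$ are odd, we can prescribe the coefficient of $e_1$ in \eqref{eq:spin} modulo $8$ by choosing $c$, and then that of $e_2$ modulo $4$ by choosing $b$. As $e_1$ and $e_2$ generate $I/I^2$, this finishes the proof.
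\end{proof}

\section{Twisted framings of the unitary groups}\label{sec:SU}

For $G=\SU(n)$ the term $\fg(\rho)$ does not take every value, and $W$ has to be chosen according to $\xi$. On the other hand, conjugation by $\rmU(n)$ is available, and it removes the restriction at the prime $3$.

\begin{thm}\label{thm:SU}
If $n\ge25$ is odd, then $[\SU(n),\xi]=0$ for every $\xi\in RO(\SU(n))$.
\end{thm}

We keep the notation of \S\ref{sec:SpSpin}. The adjoint representation gives
\begin{equation}\label{eq:adSU}
\fg(\rho)=2nx+x^2 .
\end{equation}
The ring $R(G)$ is polynomial on $\Lambda^1,\dots,\Lambda^{n-1}$, and conjugation exchanges $\Lambda^i$ with $\Lambda^{n-i}$. As $n$ is odd, every self-conjugate monomial has the form $m\bar m$. The map $\zeta\mapsto\zeta\bar\zeta$ is additive modulo elements $\zeta+\bar\zeta$, and $2\zeta\bar\zeta$ is such an element. It follows that any $\xi\in RO(G)$ of dimension $0$ can be written as
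\begin{equation}\label{eq:xi}
\xi=\zeta_1+\bar\zeta_1+\zeta_2\bar\zeta_2,\qquad\zeta_1,\zeta_2\in R(G).
\end{equation}
After moving constants we may assume that $\dim\zeta_1=\dim\zeta_2=0$. The characters of $H=\Sp(1)$ are real, so $\xi(U)=2\zeta_1(U)+\zeta_2(U)^2$.

\begin{lem}\label{lem:additive}
Let $p=2$, and let $\fb\subset\bbZ[h]$ be the ideal $(h)$ or $(2h,h^2)$. Suppose that an odd multiple of $\fb$ dies on $B$. Then:
\begin{enumerate}
\item $2h\fb\subset\calN$, and $\alpha^2I\subset\calN$ for all $\alpha\in\fb$.
\item If the normalized class of $U_1$ lies in $\fb$, then $\xi(U_1\oplus U_2)\equiv\xi(U_1)+\xi(U_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). By Lemma \ref{lem:N}(1) we may assume that $\alpha\in\fb$ itself dies on $B$. The first inclusion is then the complex case of Lemma \ref{lem:N}(3). The real class $\alpha^2=\alpha\bar\alpha$ is the image of $\alpha$ under the natural quadratic map $K\to KO$ that sends a bundle to its Hermitian endomorphisms. So it dies on $B$ as well, and the real case of Lemma \ref{lem:N}(3) gives the second inclusion.

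(2). Both ideals are closed under $\lambda^i$ for $i\ge1$, because $\lambda^i$ induces an additive map on $(h)/(h^2)\cong\bbZ$. For $j=1,2$, the element $\zeta_j(U)$ is a fixed polynomial without constant term in the classes $\lambda^iu$, where $u$ is the normalized class of $U$. Hence $\zeta_j(U_1)\in\fb$, and
\[
\zeta_j(U_1\oplus U_2)=\zeta_j(U_1)+\zeta_j(U_2)+h\alpha_j\qquad\text{with }\alpha_j\in\fb .
\]
So $\xi(U_1\oplus U_2)-\xi(U_1)-\xi(U_2)$ lies in $\alpha_2^2h^2+2h\fb$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SU}]
Define integers $k$ and $\ep$ by
\[
\xi(S)=2kh+\ep h^2+\text{terms of higher degree}.
\]
We treat one prime at a time. The representations used below satisfy $\dim\rho+\dim W\le24$.

\smallskip
\noindent\emph{Case 1: $p=2$ and $k+\ep$ is even.} Take $W=S$ and $\rho=cS$. Lemma \ref{lem:additive} applies with $\fb=(h)$. It shows that $D\equiv0$ and that $2h^2\bbZ[h]+h^2I\subset\calN$. By Example \ref{ex:Sp1}(a) we also have $16h\equiv0$. From \eqref{eq:theta} and \eqref{eq:adSU},
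\[
\theta\equiv(nc+k)\cdot2h+(c^2+\ep)h^2 .
\]
Choose $0\le c\le7$ such that $nc+k$ is $1$ modulo $8$. Then $c+k$ is odd, so $c^2+\ep$ is odd, and \eqref{eq:target} holds.

\smallskip
\noindent\emph{Case 2: $p=2$ and $k+\ep$ is odd.} Let $T=\fh\otimes\bbC$, whose normalized class is $4h+h^2=\psi^2h$. Take $W=2S\oplus bT$ with $b\in\{0,1\}$.

If $b=0$, then $w=2h$ and $\lambda^2w=h^2-4h$. If $b=1$, then $w=6h+h^2$ and $\lambda^2w=-12h+7h^2+2h^3$, which equals $18h$ modulo $w$. In both cases Lemma \ref{lem:additive} applies with $\fb=(2h,h^2)$. Together with Example \ref{ex:Sp1}(a), it gives
\begin{equation}\label{eq:relations}
16h\bbZ+4h^2\bbZ[h]+2h^3\bbZ[h]+h^4I\subset\calN,
\end{equation}
and $\theta\equiv\fg(\rho)+\xi(2S)+b\,\xi(T)$. The congruences that follow use only \eqref{eq:relations}.

Since $\zeta_1(2S)$ and $\zeta_2(2S)$ lie in $\fb$, there are integers $m_1,m_2,m_3$ with
\[
\xi(2S)\equiv4m_1h+2m_2h^2+m_3h^4 .
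\]
The character of $T$ is $1+\psi^2S$. So $\xi(T)$ is obtained from $\xi(S)$ by substituting $4h+h^2$ for $h$, and
\[
\xi(T)\equiv8kh+2kh^2+\ep h^4 .
\]
As $k+\ep$ is odd, we can choose $b$ so that $m_2+bk$ and $m_3+b\ep$ have the same parity $e\in\{0,1\}$. Then, for some integer $m$,
\[
\xi(2S)+b\,\xi(T)\equiv4mh+e\,(2h^2+h^4).
\]
Now take $\rho=cS\oplus eT$. By \eqref{eq:adSU},
\[
\fg(\rho)\equiv(nc+4ne)\cdot2h+c^2h^2+e\,(2h^2+h^4).
\]
Adding the last two formulas gives $\theta\equiv(nc+4ne+2m)\cdot2h+c^2h^2$. Choose $0\le c\le7$ such that $nc+4ne+2m$ is $1$ modulo $8$. Then $c$ is odd, so $c^2h^2\equiv h^2$, and \eqref{eq:target} holds.

\smallskip
\noindent\emph{Case 3: $p\ge5$, or $p=3$ and $3\nmid\gcd(n,k)$.} Take $W=bS$ and $\rho=cS$, with $b\in\{1,2\}$ and $c\in\{0,1,2\}$. By Example \ref{ex:Sp1}(b) there is nothing to check if $p\ge5$. If $p=3$, then $\theta\equiv(nc+bk)\cdot2h$, and we can choose $b,c$ such that $nc+bk$ is $1$ modulo $3$.

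\smallskip
\noindent\emph{Case 4: $p=3$ divides both $n$ and $k$.} Here we use $H=\rmU(1)$, with defining representation $L$. Then $RO(H)=\bbZ[\ell]$, where $\ell=L+L^{-1}-2$, and the condition in Proposition \ref{prop:local} is $\theta\equiv-\ell$.

Take $\rho=L$ and $W=L\oplus L^{-1}$. The homomorphisms $\rho_1=\rho\oplus W$ and $\rho_2=\rho$ to $\rmU(n)$ have the same determinant, so they define an action on $\SU(n)$, which is free as before. The classes $\zeta_1,\zeta_2$ extend to $\rmU(n)$, and hence so does $\xi$ by \eqref{eq:xi}. Thus Lemma \ref{lem:twosided} and \eqref{eq:theta} remain valid.

The complex class $w=\ell$ dies on $B$. So $\ell^2\bbZ[\ell]\subset\calN$, and then $3\ell\equiv0$ by Lemma \ref{lem:N} with $q=5$. As in the proof of Lemma \ref{lem:additive}, $D$ lies in the ideal of $R(H)$ generated by $\ell(L-1)$. Since $D$ is real, it lies in $\ell^2\bbZ[\ell]$. The representation $W$ is the restriction of $S$ to a maximal torus, so $\xi(W)\equiv2k\ell\equiv0$. Finally $\fg(\rho)=(n-1)\ell\equiv-\ell$. Hence $\theta\equiv-\ell$.

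\smallskip
In every case Proposition \ref{prop:local} shows that the $p$-component of $[G,\xi]$ is zero.
\end{proof}

\begin{cor}\label{cor:U}
If $n$ is even or $n\ge25$, then $[\rmU(n),\xi]=0$ for every $\xi\in RO(\rmU(n))$.
\end{cor}
\begin{proof}
Let $\rmU(1)\subset\rmU(n)$ be the standard subgroup, and let $d\in\pi_1(\SO)=\bbZ/2$ be the class of the restriction of $\xi$ to it. Under the diffeomorphism $\rmU(1)\times\SU(n)\to\rmU(n)$ given by $(t,g)\mapsto tg$, the left invariant framing differs from the product framing by a unipotent triangular matrix. Since $\xi(tg)=\xi(t)\xi(g)$, we get
\[
[\rmU(n),\xi]=(1+d)\,\eta\cdot[\SU(n),\xi].
\]
For odd $n\ge25$ this is zero by Theorem \ref{thm:SU}. If we use $(t,g)\mapsto gt$ instead, the framing is further twisted by the loop $t\mapsto\mathrm{Ad}_{t^{-1}}$, whose class is $n-1$. Hence also
\[
[\rmU(n),\xi]=(n+d)\,\eta\cdot[\SU(n),\xi].
\]
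For even $n$, one of the two coefficients is even, and $2\eta=0$.
\end{proof}

\end{document}
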